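\documentclass[letterpaper,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\state}[2]{\smallskip\noindent{\bf #1.} {\it #2}\par\smallskip}
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}

\title{From localized eigenstates to localized conserved spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider isolated spin systems with short-range interactions and statistically homogeneous disorder, in any dimension and at any disorder strength, and prove that weakly entangled eigenstates force the existence of localized conserved spins (``l-bits''). If the eigenstates have an entropy of $s$ bits per spin on blocks within which the couplings are continuously distributed, then there are independent l-bits carrying $1-s$ bits per site. For generic Hamiltonians with clustering eigenstates, all $2^N$ eigenstates can be labeled by l-bits that stay localized as $N\to\infty$ if and only if the entanglement is below a volume law. No assumption on level statistics is needed. We also show that the stronger conjecture of a finite average range is false, and we obtain l-bits from the eigenstates of a chain at a single temperature, as is needed below a mobility edge.
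\end{abstract}
\maketitle

Static disorder can keep an isolated system of interacting spins from acting as its own heat bath \cite{pwa,baa}. This many-body localization is usually recognized in one of two ways. One is through the highly excited eigenstates, which have area-law instead of thermal entanglement \cite{spa,bn}. The other is through ``l-bits'': commuting conserved spins $\tau^z_i$, each localized near a site, whose values label the eigenstates \cite{ho,spa}. Huse and Oganesyan \cite{ho} conjectured that the first property gives the second. If all eigenstates of a generic Hamiltonian on $N$ spins are localized, then one of the $(2^N)!$ ways of labeling them should produce l-bits of finite average range.

The implications proved since then run the other way. Assuming l-bits or dynamical localization, one obtains area laws, clustering and a logarithmic light cone \cite{fries,kca,borg}. L-bits with exponential tails have also been constructed directly for strongly disordered chains, either assuming limited level attraction \cite{imbrie,borg,lla} or using heavy-tailed weak bonds \cite{borg}. In the direction of the conjecture, it is known that time averages of local operators are conserved \cite{ckva}, and that nonthermal eigenstate expectation values signal conserved operators \cite{mazur,mv}. These operators are not spins, and to our knowledge there has been no proof that they can be assembled into an independent or complete set.

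Our goal is to supply such a proof, starting only from properties of the eigenstates. The argument is not perturbative. Continuous disorder makes the time-averaged operators commute, so they form a classical random field. Weak entanglement makes the entropy of this field large, and a theorem of ergodic theory converts that entropy into independent bits. The conjecture then holds with ``finite average range'' replaced by ``tails that vanish at large distance, uniformly in $N$''. We show by example that such a replacement is necessary.

We place spin-1/2's $\bsig_i$ on the sites of $\mathbb{Z}^d$. A \emph{string} $P$ is a product of Pauli matrices on a finite nonempty set of sites, and its range $\ell(P)$ is the diameter of that set in the maximum norm. The Hamiltonian is
\be
H=\sum_P J_P\,P~.
\ee
The law of the couplings $J$ is invariant and ergodic under translations, and $\E$ denotes the average over it. We assume $|J_P|\le c_P$ for translation-invariant constants with $\sum_{P\ni0}c_Pe^{\mu\ell(P)}<\infty$ for some $\mu>0$. We call $J_P$ \emph{continuous} if its distribution, conditioned on all the other couplings, has no atoms. The fields on the $\sigma^z_i$ are always assumed to be continuous, and $H$ is called \emph{generic} if every coupling is. Any finite-range model becomes generic when we add independent continuous couplings, which may be as weak, and may fall off as quickly, as we like.

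Write $\langle A\rangle$ for the normalized trace, $\|A\|^2=\langle A^\dagger A\rangle$, and $\|A\|_\infty$ for the operator norm. When $A$ is expanded in the identity and the strings, we call the squared modulus of a coefficient its \emph{weight}; the weights sum to $\|A\|^2$. The projection $\Pi_R$ keeps the terms supported in a region $R$, and $\Pi_{i,r}$ keeps those within distance $r$ of site $i$. Our observables $\cA$ are the $\|\cdot\|$-limits of local operators with uniformly bounded operator norms. They form a von Neumann algebra whose completion in $\|\cdot\|$ is a separable Hilbert space $\cH$.

For a cube $\Lambda$ of $N$ sites, $H_\Lambda$ contains the strings inside $\Lambda$. The evolution $A_\Lambda(t)$ of a local operator converges in operator norm to $A(t)$ as the boundary recedes, uniformly in $J$ and on bounded time intervals \cite{nos}. The limit extends to $\cA$, and to a unitary group on $\cH$. We call $X\in\cA$ \emph{conserved} if $X(t)=X$ for all $t$. By the mean ergodic theorem the limit
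\be
\bar A=\lim_{T\to\infty}\frac1T\int_0^TA(t)\,dt
\ee
exists in $\|\cdot\|$, and is the orthogonal projection of $A$ onto the conserved operators. It is measurable in $J$ and preserves positivity. For conserved $X$ it obeys $\overline{AX}=\bar AX$ and $\overline{XA}=X\bar A$.

Let $\{|\alpha\rangle\}$ be any measurably chosen eigenbasis of $H_\Lambda$, and put $\omega_\alpha(A)=\langle\alpha|\Pi_\Lambda A|\alpha\rangle$. We write $\Av$ for the average over the disorder, over $\alpha$, and over all positions inside $\Lambda$ of the string or block in question. A \emph{block algebra} $\cB$ consists either of all operators on a cube $b$, or of those that are diagonal in $\sigma^z$. A state $\psi$ has the density matrix
\be\label{rho}
\rho_\cB(\psi)=2^{-|b|}\Big(1+\sum_{P\in\cB}\psi(P)P\Big)~,
\ee
which is its reduced density matrix on $b$ or the diagonal part thereof. With the entropy $S$ measured in bits, define
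\be
s(\cB)=\liminf_{N\to\infty}\frac{\Av S(\rho_\cB(\omega_\alpha))}{|b|}~,
\ee
and let $s_*$ be the infimum of $s(\cB)$ over the block algebras whose strings all have continuous couplings. For generic $H$, the condition $s_*=0$ says that the entanglement is below a volume law. Any area law implies it. We write $h(p)$ for the binary entropy, and
\be
g(u)=1-h\Big(\frac{1+\sqrt u}{2}\Big)=\sum_{m\ge1}\frac{u^m}{2m(2m-1)\ln2}~.
\ee
This function is increasing and convex on $[0,1]$, with $g(1)=1$ and $g(u)\ge u/(2\ln2)$.

\state{Theorem 1}{Whenever $h(p)\le1-s_*$, there are Hermitian operators $\tau^z_i\in\cA$, one for each site and measurable in $J$, with the following properties almost surely. They are conserved, commute, and square to one. In the state $\langle\cdot\rangle$ they are independent, each taking the value $+1$ with probability $p$. Translating the couplings translates the operators, so the tail weight
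\be\label{tail}
w(r)=\E\,\|\tau^z_i-\Pi_{i,r}\tau^z_i\|^2
\ee
does not depend on $i$, and it tends to zero as $r\to\infty$.}

Thus $s_*=0$ gives one unbiased l-bit per site. The theorem also applies to strictly finite-range models such as the random-field Heisenberg chain \cite{pal}. Take $\cB$ to be spanned by $1$ and $\sigma^z_i$, and let $q=\limsup\Av\,\omega_\alpha(\sigma^z_i)^2$. Convexity gives $1-s_*\ge g(q)$. Any frozen magnetization therefore implies an extensive set of exactly conserved independent spins, and their entropy approaches one bit per site as $q\to1$.

First we show that the time averages commute. This takes the place of a level-spacing assumption. It is close in spirit to the argument that localization is incompatible with non-Abelian symmetry \cite{pv}, and its proof uses a separability argument familiar from spectral theory.

\state{Lemma 1}{If $J_P$ is continuous, then almost surely $\bar P$ commutes with every conserved operator.}

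Fix the other couplings, and let $L_\gamma$ be the self-adjoint generator of the dynamics on $\cH$ when $J_P=\gamma$. Then $L_\gamma-L_{\gamma'}=(\gamma-\gamma')V$, where $VX=[P,X]$ is self-adjoint with norm at most $2$. Hence $(X',VX)=0$ whenever $X\in\ker L_\gamma$, $X'\in\ker L_{\gamma'}$ and $\gamma\ne\gamma'$.

Suppose that for uncountably many $\gamma$ there is a unit vector $X_\gamma\in\ker L_\gamma$ with $(X_\gamma,VX_\gamma)\ne0$. For some $\delta>0$, uncountably many of these numbers exceed $\delta$ in modulus. Since $\cH$ is separable, two of the corresponding vectors are closer than $\delta/2$. This contradicts
\be
(X_\gamma,VX_\gamma)=(X_\gamma-X_{\gamma'},VX_\gamma)~.
\ee
So the quadratic form of $V$ vanishes on $\ker L_\gamma$, except for a countable set of $\gamma$, which has conditional probability zero. By polarization, $[P,X]$ is then orthogonal to $\ker L_\gamma$ for every conserved $X$. This means $0=\overline{[P,X]}=[\bar P,X]$.\done

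Next we connect the infinite system to the eigenstates of the finite ones, in the manner of Ref.~\cite{mazur}.

\state{Lemma 2}{For every string, $\Av|\omega_\alpha(P)-\omega_\alpha(\bar P)|^2\to0$ as $N\to\infty$.}

Let $P_T$ and $P_T^\Lambda$ be the averages of $P(t)$ and $P_\Lambda(t)$ over $0\le t\le T$. Since $\alpha$ is an eigenstate, $\omega_\alpha(P)=\omega_\alpha(P_T^\Lambda)$. The mean of $\omega_\alpha$ over $\alpha$ is $\langle\cdot\rangle$, and $|\omega_\alpha(X)|^2\le\omega_\alpha(X^\dagger X)$. The mean over $\alpha$ in the lemma is therefore at most $\|P_T^\Lambda-\bar P\|^2$. All but a vanishing fraction of the positions of $P$ are far from the boundary, so the upper limit is at most $\E\|P_T-\bar P\|^2$. This tends to zero as $T\to\infty$.\done

Now we prove Theorem 1. By Lemma 1, the operators $\bar P$ with continuous $J_P$ are commuting Hermitian contractions. Let $v=(v_P)$ denote their joint values, and $\nu_J$ the distribution of $v$ in the state $\langle\cdot\rangle$. Every bounded measurable function of $v$ is a conserved operator. The pair $(J,v)$ is a classical random field with a translation-invariant law. Translations act freely on it, because the magnetic fields at any two sites differ almost surely.

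This random field is also ergodic. Polynomials in $v$ with bounded $J$-dependent coefficients are dense in its $L^2$ space. Take two of them, with operators $F$ and $G$, and let $G_x$ be the operator of the second function translated by $x$. Replacing each $\bar P$ by a $P_T^\Lambda$ approximates $F$ and $G$ in mean square by bounded operators with fixed finite supports. Distant local operators are uncorrelated, so
\be\label{mix}
\E\big(\langle FG_x\rangle-\langle F\rangle\langle G_x\rangle\big)\to0\qquad(|x|\to\infty)~.
\ee
Averaging over $x$ and using the ergodicity of $J$ gives the claim.

Fix a block algebra $\cB$ with continuous couplings, and define $\rho(v)$ by putting $v_P$ in place of $\psi(P)$ in Eq.~(\ref{rho}). This is almost surely a density matrix, since $\Tr\rho(v)A$ is the value of $\bar A$ for $A\in\cB$, and time averaging preserves positivity. Put
\be
\hat s=\frac{1}{|b|}\,\E\int S(\rho(v))\,d\nu_J(v)~.
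\ee
Let $\nu_\alpha$ be the distribution of $v$ in the state $\omega_\alpha$, so that the mean of $\nu_\alpha$ over $\alpha$ is $\nu_J$. By Lemma 2, $\rho_\cB(\omega_\alpha)-\int\rho(v)\,d\nu_\alpha$ tends to zero in mean square. The entropy is concave and uniformly continuous on this finite-dimensional set of density matrices, so
\be\label{concave}
\hat s\le s(\cB)~.
\ee

We now bound the entropy of $v$ from below. Divide the density matrices in $\cB$ into finitely many convex pieces, on each of which $S$ varies by less than $\epsilon$. Let $Y_x$ record which piece contains $\rho(v)$ for the block $b+x$. Take a large cube $R$ tiled by translates $b_1,\dots,b_n$ of $b$, with block algebras $\cB_j$, and let $y$ list the corresponding values of $Y$. For fixed $J$, let $Q_y$ be the projector onto the event $y$, and put $q_y=\langle Q_y\rangle$ and $\psi_y(A)=\langle Q_yA\rangle/q_y$. The states $\psi_y$ average to $\langle\cdot\rangle$, whose entropy on $R$ is $|R|$. Hence
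\begin{align}
|R|&\le-\sum_yq_y\log_2q_y+\sum_yq_yS(\psi_y|_R)\nonumber\\
&\le-\sum_yq_y\log_2q_y+\sum_{j,y}q_yS(\rho_{\cB_j}(\psi_y))~.\label{count}
\end{align}
The first line is the standard upper bound on the entropy of a mixture. The second uses subadditivity, and the fact that taking the diagonal part cannot lower the entropy.

Because $Q_y$ is conserved, $\psi_y(P)=\psi_y(\bar P)$. Thus $\rho_{\cB_j}(\psi_y)$ is a conditional average of $\rho(v)$ over a single piece, and the disorder average of the last sum in Eq.~(\ref{count}) is at most $|R|(\hat s+\epsilon)$. The Shannon entropy per site of the field $Y$, conditioned on $J$, is therefore at least $1-\hat s-\epsilon$. By Eq.~(\ref{concave}), and since $\epsilon$ and $\cB$ were arbitrary, the Kolmogorov--Sinai entropy of $(J,v)$ relative to $J$ is at least $1-s_*$.

The last ingredient is the relative form of Sinai's factor theorem, due to Thouvenot for $d=1$ and to Danilenko and Park for amenable groups \cite{thou,dp,sew}. It states the following. Let $\mathbb{Z}^d$ act freely and ergodically, preserving a probability measure, and let the entropy relative to a given factor be at least $h(p)$. Then there is a measurable function with values $\pm1$ whose translates are independent, equal $+1$ with probability $p$, and are jointly independent of that factor.

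Apply this to $(J,v)$ with the factor $J$, and let $\tau^z_i$ be the operator given by the translate of this function to site $i$. Independence from $J$ means that the $\tau^z_i$ have the stated joint distribution in almost every sample. Translation covariance holds by construction. Finally $\|X-\Pi_{i,r}X\|\to0$ for every $X\in\cA$, so $w(r)\to0$ by dominated convergence.\done

Next we return to finite systems, where the conjecture was posed. An \emph{assignment} is a bijection from the eigenstates $\alpha$ to the labels $z\in\{\pm1\}^\Lambda$. It defines \cite{ho}
\be
\tau_i^\Lambda=\sum_\alpha z_i(\alpha)\,|\alpha\rangle\langle\alpha|~,
\ee
and $H_\Lambda$ is then exactly a polynomial in these $N$ commuting spins. Its mean tail weight is
\be
w_\Lambda(r)=\frac1N\sum_{i\in\Lambda}\E\,\|\tau_i^\Lambda-\Pi_{i,r}\tau^\Lambda_i\|^2~.
\ee
Low entanglement does not rule out eigenstates that superpose two macroscopically different configurations, so we add a clustering condition. Let $C_\alpha(P,r)$ be the largest value of $|\omega_\alpha(PF)-\omega_\alpha(P)\omega_\alpha(F)|$ over Hermitian $F$ with $\|F\|_\infty\le1$ acting on the sites of $\Lambda$ farther than $r$ from $P$. We say that the eigenstates \emph{cluster} if, for every string,
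\be\label{cluster}
\lim_{r\to\infty}\limsup_{N\to\infty}\Av C_\alpha(P,r)=0~.
\ee
No rate of decay is required.

\state{Theorem 2}{Let $H$ be generic, with clustering eigenstates. There are assignments with
\be\label{tight}
\lim_{r\to\infty}\limsup_{N\to\infty}w_\Lambda(r)=0
\ee
if and only if $s_*=0$. In that case they can be chosen so that $N^{-1}\sum_i\E\|\tau_i^\Lambda-\tau^z_i\|^2\to0$, where the $\tau^z_i$ are the unbiased l-bits of Theorem 1.}

Suppose that $s_*=0$. We first show that the conserved operators of the infinite system have nearly sharp values in the finite eigenstates. Write $\Var_\alpha X=\omega_\alpha(X^2)-\omega_\alpha(X)^2$. Fix $P$ and $r$, and let $R$ be the set of sites within distance $r$ of $P$. We may assume that $R\subset\Lambda$ and $N\ge2|R|$. Let $\rho$ be the reduced state of $\alpha$ on $R$, and let $\rho'$ be the state $A\mapsto\omega_\alpha(\bar A)$ on $R$. By Uhlmann's theorem \cite{uhl}, $\rho'$ has a purification $|\alpha'\rangle$ on $\Lambda$ whose distance $\delta_\alpha$ from $|\alpha\rangle$ obeys $\delta_\alpha^2\le\Tr|\rho-\rho'|$. Lemma 2, applied to the finitely many strings in $R$, gives $\Av\delta_\alpha\to0$.

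By Lemma 1, $\bar P$ commutes with every $\bar A$. The two functionals $A\mapsto\frac12\omega_\alpha(\bar A(1\pm\bar P))$ are therefore positive, and they sum to $\rho'$. Any such decomposition is produced by a two-outcome measurement on the purifying system \cite{hjw}. So there is a Hermitian $F$ outside $R$, with $\|F\|_\infty\le1$, such that
\be
\langle\alpha'|AF|\alpha'\rangle=\omega_\alpha(\bar A\bar P)
\ee
for all $A$ on $R$. Taking $A=P$ and $A=1$ shows that $\Var_\alpha\bar P$ is the connected correlation of $P$ and $F$ in $\alpha'$. Hence $\Var_\alpha\bar P\le C_\alpha(P,r)+6\delta_\alpha$. Letting $N\to\infty$ and then $r\to\infty$ gives $\Av\Var_\alpha\bar P\to0$.

The time average of $\Pi_{i,r}\tau^z_i$ is a finite combination of $1$ and the $\bar P$, with coefficients bounded by one. Its mean squared distance from $\tau^z_i$ is at most $w(r)$. The square root of the averaged variance is a seminorm, bounded by the mean-square norm. It follows that $\limsup\Av\Var_\alpha\tau^z_i\le w(r)$ for every $r$, so
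\be\label{sharp}
\Av\big(1-\omega_\alpha(\tau^z_i)^2\big)\to0~.
\ee

Labeling the eigenstates is now a matching problem, as it is in numerical work \cite{kpws}. We treat it for any finite set $B$ of $n$ sites and any orthonormal basis $\{|u\rangle\}$ of its spins, since this will be needed again. For $z\in\{\pm1\}^B$ define
\be\label{povm}
Q_z=\Pi_B\prod_{i\in B}\frac{1+z_i\tau^z_i}{2}~,\qquad t_i=\Pi_B\tau^z_i~.
\ee
Then $Q_z\ge0$, $\sum_zQ_z=1$ and $\sum_zz_iQ_z=t_i$. Since the l-bits are independent and unbiased, $\Tr Q_z=1$. Thus $M_{uz}=\langle u|Q_z|u\rangle$ is a doubly stochastic matrix, and
\be
\sum_{u,z}M_{uz}\sum_iz_i\langle u|t_i|u\rangle=\sum_{u,i}\langle u|t_i|u\rangle^2~.
\ee
By Birkhoff's theorem $M$ is a mixture of permutation matrices, so some bijection $z(u)$ makes the left side at least this large. For $\tilde\tau^z_i=\sum_uz_i(u)|u\rangle\langle u|$ we have $\|\tilde\tau^z_i-\tau^z_i\|^2=2-2\langle\tilde\tau^z_it_i\rangle$, and therefore
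\be\label{match}
\sum_{i\in B}\|\tilde\tau^z_i-\tau^z_i\|^2\le\frac{2}{2^n}\sum_{u,i}\big(1-\langle u|t_i|u\rangle^2\big)~.
\ee
Take $B=\Lambda$ and the eigenbasis. Equation (\ref{sharp}) gives the convergence claimed in the theorem, and hence $\limsup w_\Lambda(r)\le w(r)$.

For the converse, take any assignment and any region $b\subset\Lambda$. Choose $\alpha$ uniformly, so that its labels $z_i$ are independent fair bits. The mutual information between $\alpha$ and $b$ is then at least the sum over $i$ of the mutual informations between $z_i$ and $b$. Given $z_i=\pm1$, the state of $b$ is $2^{-|b|}(1\pm\Pi_b\tau_i^\Lambda)$, so the $i$th term equals $\langle g((\Pi_b\tau^\Lambda_i)^2)\rangle$. Convexity gives
\be\label{info}
|b|-2^{-N}\sum_\alpha S(\omega_\alpha|_b)\ \ge\ \sum_{i\in\Lambda}g\big(\|\Pi_b\tau^\Lambda_i\|^2\big)~.
\ee
Let $b$ be a cube of side $k>2r$, keep only the sites whose $r$-neighborhoods lie in $b$, and average over positions and disorder. Using convexity again,
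\be
1-s_*\ge(1-2r/k)^d\,g\big(1-\limsup w_\Lambda(r)\big)~.
\ee
Letting $k\to\infty$ and then $r\to\infty$ shows that Eq.~(\ref{tight}) implies $s_*=0$.\done

Equation (\ref{info}) also confirms the expectation of Ref.~\cite{ho} for thermal systems. Define the \emph{average range} of an assignment by summing $\ell(P)$ times the weight of $P$ in $\tau^\Lambda_i$, and averaging over $i$. Suppose that every cube $b$ of side $2\ell$ has mean eigenstate entropy at least $(1-\delta)|b|$, where $\ell$ divides the side of $\Lambda$ and is at most half of it. Cover $\Lambda$ by such cubes at spacing $\ell$. Each string of range at most $\ell$ lies in one of them, and each site lies in at most $2^d$. By Eq.~(\ref{info}), the mean weight of these strings is at most $2^{d+1}\delta$. Every assignment thus has average range at least $(1-2^{d+1}\delta)\ell$. This is of the order of the system size if the eigenstates are thermal on a fixed fraction of the system.

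Theorem 2 does not give a finite average range. In fact localized eigenstates do not imply one.

\state{Theorem 3}{(a) For every $N$ divisible by $4$ and every $\delta>0$, there is a nonempty open set of nearest-neighbor chains of $N$ spins with simple spectrum, and with every eigenstate within $\delta$ of a product state, for which every assignment has average range at least $N/13$. (b) There is a generic ensemble in $d=1$, with clustering eigenstates and $s_*=0$, for which all assignments obey $\liminf_Nw_\Lambda(r)\ge c/\ln r$ for $r\ge2$ and some $c>0$.}

The idea is to use a product basis in which one spin selects the quantization axis of all the others, a simple relative of the bases in Ref.~\cite{benn}. Number the sites $0,\dots,N-1$, put $n_\pm=(1\pm\sigma^z_0)/2$, and take
\be\label{example}
H=\lambda\sigma^z_0+n_+\sigma^z_1+n_-\sigma^x_1+\sum_{j=1}^{N-2}\gamma_j\,\bsig_j\cdot\bsig_{j+1}~.
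\ee
The control spin $\sigma^z_0$ is conserved. Its two sectors differ by an energy shift and by a global rotation that exchanges $\sigma^z$ and $\sigma^x$.

In the sector $\sigma^z_0=+1$, attach the spins one at a time. Suppose that the spins $1,\dots,j$ have simple spectrum and eigenstates close to $\sigma^z$ configurations. Their total $\sigma^z$ is conserved, so $\bsig_j$ has a nonzero expectation value along $z$ in each eigenstate, and none transverse to it. A sufficiently small $\gamma_j>0$ therefore splits every doublet at first order, and the new eigenstates are as close as we wish to the old ones times $|\!\uparrow\rangle$ or $|\!\downarrow\rangle$. Finally take $\lambda$ large. The spectrum is then simple. Up to a unitary within $\delta$ of the identity in operator norm, the eigenbasis is
\be\label{basis}
|\!\uparrow\rangle\otimes\{\sigma^z\text{ basis}\}~,\qquad|\!\downarrow\rangle\otimes\{\sigma^x\text{ basis}\}~.
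\ee
Both properties survive small changes of all the couplings.

An operator diagonal in the basis (\ref{basis}) has the form $n_+f_++n_-f_-$, where $f_+$ is built from the $\sigma^z_j$ and $f_-$ from the $\sigma^x_j$, with $j\ge1$. No string occurs in both $f_+$ and $f_-$. Each of their strings therefore appears in the operator twice with equal weight, once with the factor $\sigma^z_0$ and once without.

Let $b$ be the first $N/4$ sites. For any assignment of the basis (\ref{basis}), Eq.~(\ref{info}) gives $\sum_i\|\Pi_b\tau^\Lambda_i\|^2\le(N/2)\ln2$. The mean weight of strings reaching beyond $b$ is thus at least $1-\frac12\ln2$. Half of it is carried by strings that also contain site $0$, and these have range at least $N/4$. The average range is at least $(1-\frac12\ln2)N/8>0.081N$. The rotation to the true eigenbasis changes it by at most $4\delta N$. We may assume $\delta\le10^{-3}$, and (a) follows.

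For (b) we join such chains by a hierarchy of weak links, the device that also removes the level-spacing assumption in Ref.~\cite{borg}. Take nested tilings of $\mathbb{Z}$ by intervals of length $2^m$, $m\ge0$, with uniformly random offsets. Mark each tile of level $m\ge2$ independently with probability $m^{-2}$. A site lies in finitely many marked tiles. Its \emph{cell} is the largest of them, or the site itself if there is none. The cell has level at least $M\ge2$ with probability $1-\prod_{m\ge M}(1-m^{-2})=1/M$.

On each marked cell put the Hamiltonian (\ref{example}) with $\delta=10^{-3}$, rescaled so that its couplings are at most one. Then add $\epsilon_mu_P$ to each $J_P$. Here the $u_P$ are independent and uniform in $[-1,1]$, and $m$ is the level of the smallest tile that contains $P$ and is a union of cells. This ensemble is generic. It is ergodic because the offsets are ergodic, and the marks and the $u_P$ are independent of them and mixing.

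We choose the $\epsilon_m>0$ in turn. Consider a tile of level $m$ that is a union of cells, restricted to $\Lambda$, before the terms of level $m$ are added. If it is a marked cell inside $\Lambda$, its spectrum is simple. If it is not a cell, its Hamiltonian is the sum of those of its two halves. These are independent and have densities on the traceless Hermitian matrices, so the spectrum is almost surely simple. There are only finitely many patterns of marks, and finitely many ways of being cut by $\Lambda$. We can therefore take $\epsilon_m$ so small that in each of these cases, with probability at least $1-\delta2^{-m}$, the new terms rotate the eigenbasis by a unitary within $\delta2^{-m}$ of the identity. We also take it small enough for the decay condition on $c_P$.

Now let $I\subset\Lambda$ be a tile of level $m$ that is a union of cells, and sum the errors over the tiles that contain it. With probability at least $1-\delta2^{-m}$, the eigenbasis of $H_\Lambda$ is within $\delta2^{-m}$ of a product of a basis of $I$ and a basis of the rest. As $m\to\infty$, the probability that a given string lies in such a tile tends to one, and the entropy per spin of these tiles tends to zero. This gives clustering and, by subadditivity, $s_*=0$.

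If $I$ is a marked cell, then with probability at least $1-\delta$ the eigenbasis is within $2\delta$ of the product of the basis (\ref{basis}) and a basis of the rest. Let $i\in I$ be farther than $r$ from both ends of $I$. For the exact product basis, $\tau^\Lambda_i$ is traceless, and each of its strings within distance $r$ of $i$ has a partner of equal weight that contains the control spin. Its tail weight is therefore at least $1/2$, and for the true basis it is at least $(2^{-1/2}-4\delta)^2>1/4$. A fraction of order $1/\ln r$ of all sites lie this deep in their cells, which proves (b).\done

So far we have discussed only the conserved $z$ components. To describe the dynamics one also wants transverse components. All three can be made strictly local, at the price of an error in the conservation laws that is arbitrarily small and does not grow with time.

\state{Theorem 4}{Let $s_*=0$. Tile the lattice by cubes $B$ of side $\ell$. There are unitaries $U_B$ on these cubes such that the spins $\tilde\tau^a_i=U_B\sigma^a_iU_B^\dagger$, $a=x,y,z$, obey
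\be\label{pauli}
\frac1{|B|}\sum_{i\in B}\E\,\|\tilde\tau^z_i-\tau^z_i\|^2\le6\sqrt{w(r)+2dr/\ell}
\ee
for every $r$.}

The right side can be made as small as we wish by choosing $r$ and then $\ell$. Moreover $\|\tilde\tau^z_i(t)-\tilde\tau^z_i\|\le2\|\tilde\tau^z_i-\tau^z_i\|$ at all times. Under the hypotheses of Theorem 2, the $\tilde\tau^z_i$ approximate the exact l-bits $\tau^\Lambda_i$ of large finite systems to the same accuracy.

To prove Theorem 4 we round the measurement $\{Q_z\}$ of Eq.~(\ref{povm}) to a projective one. Such roundings are known when the $Q_z$ are themselves nearly projections \cite{dls}, but here only the individual bits are nearly sharp. We use the sequential sampling of Ref.~\cite{hkpv}. Put $n=|B|$, $D=2^n$ and $\eta=n^{-1}\sum_i\|\tau^z_i-t_i\|^2$.

Let $K$ be the projector onto the space not yet used, with rank $k$; initially $K=1$. Choose $z$ with probability $\Tr(KQ_z)/k$. Then choose a unit eigenvector $|u\rangle$ of $KQ_zK$, with probability proportional to its eigenvalue. Replace $K$ by $K-|u\rangle\langle u|$, and repeat until we have an orthonormal basis. At each step the conditional mean of $|u\rangle\langle u|$ is $K/k$, and that of $z_i|u\rangle\langle u|$ is $Kt_iK/k$. Define
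\be
\Phi(K)=\frac1n\sum_i\Tr(Kt_iKt_i)~,\quad a(u)=\frac1n\sum_i\langle u|t_i|u\rangle^2~.
\ee
Since $x^2\ge2z_ix-1$, the conditional mean of $a(u)$ is at least $2\Phi(K)/k-1$. In one step $\Phi$ changes by
\be
a(u)-\frac2n\sum_i\langle u|t_iKt_i|u\rangle~,
\ee
whose conditional mean is therefore at least $-1$.

Initially $\Phi=D(1-\eta)$, so at rank $k$ its mean is at least $k-D\eta$. The mean of $1-a(u)$ at that step is then at most $\min(1,2D\eta/k)\le\sqrt{2D\eta/k}$. Averaging over $k$, we find a basis on which $1-a(u)$ averages to at most $2\sqrt{2\eta}$. Label it as in Eq.~(\ref{match}), and let $U_B$ map each $\sigma^z$ configuration to the basis vector with that label. The mean squared error is at most $4\sqrt{2\eta}\le6\sqrt\eta$. Finally $\E\eta\le w(r)+2dr/\ell$, which gives Eq.~(\ref{pauli}).\done

Lastly we consider eigenstates that are localized only at some energy densities. How to define l-bits in this case was left open in Ref.~\cite{ho}. Conserved operators with a global dressing have been obtained from a nonzero fraction of localized eigenstates \cite{gbn}, and the existence of such mobility edges is itself disputed \cite{dhms}. Our proof needs only the eigenstates that matter at one temperature.

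Let $d=1$ and fix an inverse temperature $\beta\ne0$. The Gibbs states of $H_\Lambda$ converge to the unique equilibrium (KMS) state $\phi$ of the sample. In this state the correlation of a given local operator with all sufficiently distant operators of norm one is uniformly small \cite{araki,br}. Replace $\langle\cdot\rangle$ by $\phi$ everywhere, including in the norm. Let $\cA$ be the von Neumann algebra of $\phi$, and let $\Pi_{i,r}$ be the orthogonal projection, in this norm, onto the operators within distance $r$ of $i$. Give the eigenstates their Gibbs weights in $\Av$, and call the resulting entropy $s_*(\beta)$. Let $s_{\rm th}(\beta)=\lim\E S(\phi|_R)/|R|$ be the thermal entropy per site.

\state{Theorem 5}{For $d=1$, Theorem 1 holds at inverse temperature $\beta$, with $1-s_*$ replaced by $s_{\rm th}(\beta)-s_*(\beta)$.}

Thus if the eigenstates at this temperature are below a volume law, the l-bits of a generic chain carry all of its thermal entropy. Their tails are measured in the state $\phi$, which discounts the rare hot regions. This realizes the restriction on the local energy density that was anticipated in Ref.~\cite{ho}.

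The trace entered the proof of Theorem 1 in four places. Equation (\ref{mix}) now follows from the decay of correlations just quoted. In Eq.~(\ref{count}) the left side becomes $S(\phi|_R)$. The $\psi_y$ are still states, because the KMS condition gives $\phi(Q_yA)=\phi(Q_yAQ_y)$ for conserved $Q_y$. It remains to check Lemma 1 and Eq.~(\ref{concave}).

For Lemma 1 we use the perturbation theory of KMS states \cite{djp}. As $J_P=\gamma$ varies, the equilibrium states are represented by cyclic and separating vectors $\Omega_\gamma$ in one separable Hilbert space, with a common modular conjugation $\cJ$. The generators obey $L_\gamma\Omega_\gamma=0$ and $L_\gamma-L_{\gamma'}=(\gamma-\gamma')V$, where now $V=P-\cJ P\cJ$. Also $\cJ P\cJ\Omega_\gamma=e^{-\beta L_\gamma/2}P\Omega_\gamma$. For conserved $X$ and $X'$, the vector $X^\dagger X'\Omega_\gamma$ lies in $\ker L_\gamma$, so
\be
(X'\Omega_\gamma,VX\Omega_\gamma)=\phi(X'^\dagger[P,X])~.
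\ee
The separability argument shows that this vanishes for all but countably many $\gamma$. Taking $X'=[\bar P,X]$ gives the lemma.

For Eq.~(\ref{concave}), fix $J$ and any sequence of intervals that exhausts the chain. The Gibbs-weighted $\omega_\alpha$ define probability measures on the compact set of states of the infinite chain. Let $\pi$ be any limit point. Its barycenter is $\phi$. It is carried by stationary states, since $|\omega_\alpha(A(t)-A)|\le\|A(t)-A_\Lambda(t)\|_\infty$. For local $A$ define the function $\Gamma A(\psi)=\psi(A)$. We have $\int|\Gamma A|^2d\pi\le\phi(A^\dagger A)$, so $\Gamma$ extends to a positive unital map on $\cA$, with $\int\Gamma A\,d\pi=\phi(A)$ and $\Gamma\bar A=\Gamma A$.

Let $f$ be an affine function on the density matrices with $f\ge S$. Applying $\Gamma$ to the operator inequality $f(\rho(v))\ge S(\rho(v))$ gives $f(\rho_\cB(\psi))\ge\Gamma[S(\rho(v))](\psi)$ for $\pi$-almost every $\psi$. The entropy is the infimum of countably many such $f$, so
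\be
\int S(\rho_\cB(\psi))\,d\pi\ge\int S(\rho(v))\,d\nu_J~.
\ee
This holds for every limit point. Fatou's lemma and translation invariance then give Eq.~(\ref{concave}), and the rest of the proof is unchanged.\done

These theorems are implications. They do not decide whether a given model has localized eigenstates, and avalanche arguments suggest that the usual models do not for $d>1$ \cite{dh}. For strictly finite-range couplings we obtain $1-s_*$ bits per site, which need not be a complete set. We have localized the exactly conserved $z$ components, but not operators $\tau^x_i$ that map eigenstates exactly to eigenstates. Finally, the ensemble in Theorem 3(b) has correlated couplings. Whether independent couplings force exponential tails, as the perturbative constructions \cite{imbrie,borg,lla} find at strong disorder, remains open.

\end{document}
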